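\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem{notation}[Lemma]{Notation}
\newtheorem{question}[Lemma]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}
\newenvironment{Proof}{{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.4truecm}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\len}{len}
\newcommand{\N}{\mathbb N}
\newcommand{\No}{\mathbb N_0}
\newcommand{\Ns}{\mathbb N_0^*}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
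\newcommand{\fa}{\mathfrak a}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\ma}{\mathbf a}
\newcommand{\mb}{\mathbf b}
\newcommand{\md}{\mathbf d}
\newcommand{\mn}{\mathbf n}
\newcommand{\mx}{\mathbf x}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ccal}{\mathcal C}

\title[Monoids of pure projective modules]{Monoids of pure projective modules over local rings: the realization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finitely generated module $M$ over a commutative noetherian local ring $R$, let $V^*(M)$ be the monoid of countably generated direct summands of direct sums of copies of $M$. It is the set of solutions in $\No\cup\{\infty\}$ of a system of linear equations and congruences having a positive integral solution. Herbera, P\v r\'\i hoda and Wiegand asked whether all such monoids occur. We prove that they do, already for maximal Cohen--Macaulay modules over a single hypersurface domain of dimension two. Domains of smaller dimension do not suffice.

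We also determine all local rings over which every one of these monoids occurs up to isomorphism. They are those with a prime $\fp$ such that either $\fp$ is not minimal and $R/\fp$ is not unibranch, or $R_\fp$ is not a principal ideal ring and $R/\fp$ is not henselian. This includes every local ring of dimension at least two that is essentially of finite type over a field. We obtain the corresponding classification for torsion-free modules over excellent domains. The obstructions come from a Levy--Odenthal criterion for infinite direct sums that holds in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a local ring that is not henselian, a direct summand of an infinite direct sum of finitely generated modules can be far from a direct sum of finitely generated modules. Herbera, P\v r\'\i hoda and Wiegand \cite{HPW} measure this, for a finitely generated module $M$, by the monoid $V^*(M)$ of isomorphism classes of countably generated modules in $\Add(M)$. This is also the monoid $V^*(S)$ of countably generated projective modules over the noetherian semilocal ring $S=\End_R(M)$.

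Put $\Ns=\No\cup\{\infty\}$. By a theorem of Herbera and P\v r\'\i hoda \cite{HP}, the monoids $V^*(S)$ of noetherian semilocal rings are exactly the solution sets in $(\Ns)^s$ of those finite systems of homogeneous linear equations and congruences that have a solution in $\N^s$. We call these monoids \emph{admissible}. For finitely generated summands, Wiegand \cite{W} showed that modules over one-dimensional local domains give every monoid that a semilocal ring can give. The countably generated case is left open in the introduction of \cite{HPW}.

\begin{question}\label{q1}
Is every admissible monoid of the form $V^*(M)$, with $M$ a finitely generated module over a commutative noetherian local domain?
\end{question}

The closest results we know are in \cite{HPW}. There the criterion of Levy and Odenthal \cite{LO} is extended to countable direct sums, for torsion-free modules over one-dimensional domains with reduced completion. It is used to realize certain monoids defined by one equation, and certain monoids containing every vector that has an infinite entry. It is also shown that this setting cannot give all admissible monoids. \'Alvarez, Herbera and P\v r\'\i hoda \cite{AHP1,AHP2} have since studied when all the summands in question are direct sums of finitely generated modules, over domains of dimension one. Monoids with infinite sums and their realization over general rings are considered in \cite{NS,Naz}.

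We answer Question~\ref{q1} affirmatively. In fact one ring suffices: every admissible monoid, with its given embedding in $(\Ns)^s$, is realized by a maximal Cohen--Macaulay module over
\[
\mathbb Q[t,y,z]_{(t,y,z)}/(y^6-z^5).
\]
Call a local ring \emph{universal} if every admissible monoid is isomorphic to $V^*(M)$ for some finitely generated module $M$ over it. Most of the paper concerns the next question.

\begin{question}\label{q2}
Which local rings are universal? Which local domains are universal already with torsion-free modules?
\end{question}

Theorem~\ref{main} answers the first part for all noetherian local rings. A ring $R$ is universal if and only if it has a prime $\fp$ such that either $\fp$ is not minimal and $R/\fp$ is not unibranch, or $R_\fp$ is not a principal ideal ring and $R/\fp$ is not henselian. Theorem~\ref{maintf} answers the second part for universally catenary domains with finite normalization, in particular for excellent domains. The condition is that $R/\fp$ fails to be henselian for some prime $\fp$ that either has height at least two, or has height one with $R_\fp$ of infinite Cohen--Macaulay type.

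\medskip

The argument is arranged as follows. We compare modules with their henselizations rather than their completions, because the fibers of the henselization are zero-dimensional. The dictionary is set up in \S\ref{s:hens}. In \S\ref{s:primes} we describe the infinite supports of $V^*(M)$ in terms of prime ideals, with no hypothesis on $R$ or $M$ (Theorem~\ref{supports}). This extends the infinitely generated case of \cite[Theorem~11.8]{HPW} to all dimensions and removes its hypothesis on the completion (Corollary~\ref{LO}). It also gives the necessity of the conditions above.

For sufficiency we follow the plan of \cite{W}, where the coefficients of an equation appear as ranks of indecomposable modules along different branches. Ranks at the generic point of a domain must all agree, so one infinite rank makes all the equations trivial. We keep the equations independent by replacing ranks with multiplicities of different indecomposable modules over the strict henselization of $R_\fp$. In \S\ref{s:indec} we make modules indecomposable by changing them at the closed point only, and in \S\ref{s:equations} we show how to impose a system of equations. The two classifications are proved in \S\ref{s:universal} and \S\ref{s:tf}, and Corollary~\ref{geometric} makes them explicit for local rings of algebraic varieties.

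In those sections congruences are first converted into equations, so monoids involving them are realized only up to isomorphism. In \S\ref{s:surface} we realize them exactly, over the hypersurface above (Theorem~\ref{mcm}). That construction depends only on \S\ref{s:hens}.

\medskip

Unless we speak of endomorphism rings, a local ring is commutative and noetherian. Modules over noncommutative rings are right modules, and $J(S)$ is the Jacobson radical of $S$. We write $\N=\{1,2,\dots\}$, and $0\cdot\infty=0$ in $\Ns$. Numbered references to \cite{HPW} follow its arXiv version.

\section{Passing to the henselization}\label{s:hens}

Let $(R,\fm)$ be a local ring with henselization $T$. Write $X^h=X\otimes_RT$, and let $\kappa(\fp)$ be the residue field of $R_\fp$. A local domain is \emph{unibranch} if its normalization has only one maximal ideal. We use the following standard facts; see \cite[\S\S18.5--18.8]{EGA}, \cite[\S43]{Nagata} and \cite[Chapter~1]{LW}.
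\begin{itemize}
\item[(H1)] $T$ is a noetherian local ring, faithfully flat over $R$, and a direct limit of \'etale $R$-algebras. Moreover $R/\fm^c=T/\fm^cT$ for all $c$. Thus $W^h=W$ if $W$ is killed by a power of $\fm$.
\item[(H2)] The ring $\kappa(\fp)\otimes_RT$ is a finite product of separable algebraic field extensions of $\kappa(\fp)$. It is a field if $R/\fp$ is unibranch, and it equals $\kappa(\fp)$ if $R/\fp$ is henselian.
\item[(H3)] Module-finite algebras over a henselian local ring are semiperfect. Hence its finitely generated indecomposable modules have local endomorphism rings, and the Krull--Remak--Schmidt--Azumaya theorem applies to arbitrary direct sums of them.
\end{itemize}

\begin{notation}\label{basic}
Let $M\ne0$ be a finitely generated $R$-module and $S=\End_R(M)$. Write $M^h=L_1^{n_1}\oplus\dots\oplus L_s^{n_s}$, with the $L_i$ indecomposable and pairwise non-isomorphic and all $n_i\ge1$. For $\mx\in(\Ns)^s$ put $L^{(\mx)}=\bigoplus_iL_i^{(x_i)}$, where the exponent $\infty$ means a countably infinite sum.

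Since $S/\fm S=S^h/\fm S^h$, the rings $S$ and $S^h$ have the same simple modules, namely the tops of the projective modules $\Hom_T(M^h,L_i)$. The \emph{dimension vector} of a countably generated projective $S$-module $P$ lists their multiplicities in $P/PJ(S)$. It determines $P$ by \cite{P}. The functor $\Hom_R(M,-)$ is an equivalence from $\Add(M)$ to the projective $S$-modules, so dimension vectors give the embedding $\mathbf D_M\colon V^*(M)\to(\Ns)^s$ of \cite{HPW}. We denote its image by $\Dcal(M)$.
\end{notation}

\begin{Lemma}\label{descent}
A vector $\mx$ lies in $\Dcal(M)$ if and only if $L^{(\mx)}\cong X^h$ for some $R$-module $X$.
\end{Lemma}

\begin{Proof}
For any $R$-module $X$ and $P=\Hom_R(M,X)$ we have $P^h=\Hom_T(M^h,X^h)$ and $P/\fm P=P^h/\fm P^h$. So $\mathbf D_M([X])=\mx$ implies $X^h\cong L^{(\mx)}$, by (H3).

Conversely, let $X^h\cong L^{(\mx)}$. Then $P^h$ is a countably generated projective $S^h$-module with dimension vector $\mx$. By faithful flatness, $P$ is flat and countably generated, and the evaluation $P\otimes_SM\to X$ is bijective. It remains to see that $P$ is projective, for which we argue as in \cite{RG}. For left $S$-modules $Y_\lambda$, both maps in
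\[
P\otimes_S\prod Y_\lambda\longrightarrow P\otimes_S\prod Y_\lambda^h=P^h\otimes_{S^h}\prod Y_\lambda^h\longrightarrow\prod\bigl(P^h\otimes_{S^h}Y_\lambda^h\bigr)
\]
are injective. The composite factors through $\prod(P\otimes_SY_\lambda)$, so $P$ is Mittag-Leffler. A countably generated flat Mittag-Leffler module is projective \cite[II.2.2.2]{RG}.
\end{Proof}

\begin{Def}
A submonoid $B$ of $(\Ns)^s$ is \emph{admissible} if it contains some $\mn\in\N^s$ and is the solution set of finitely many equations $\ma\cdot\mx=\mb\cdot\mx$ and congruences $\md\cdot\mx\in m\Ns$, with $\ma,\mb,\md\in\No^s$ and $m\in\N$. We say that $M$ \emph{realizes} $(B,\mn)$ if, for some numbering of the $L_i$, we have $\Dcal(M)=B$ and $\mathbf D_M([M])=\mn$.
\end{Def}

\begin{Rem}\label{cong}
A congruence with $\md\neq0$ can be replaced by the equation $\md\cdot\mx=my$ in a new unknown $y$, whose value is determined by $\mx$. So every admissible monoid is isomorphic to an admissible monoid defined by equations alone, as noted in \cite{HPW}.
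\end{Rem}

\section{Infinite supports and prime ideals: a criterion in every dimension}\label{s:primes}

We keep Notation~\ref{basic}. Since $S^h$ is generated over $S$ by central elements, a prime ideal $\fQ$ of $S^h$ contracts to a prime ideal $\fP$ of $S$. We say that $\fQ$ \emph{lies over} $\fP$. If $\fp$ is the contraction of $\fP$ to $R$, then $S(\fP)=(S/\fP)_\fp$ is a simple finite-dimensional $\kappa(\fp)$-algebra containing $S/\fP$.

\begin{Lemma}\label{over}
The primes lying over $\fP$ correspond bijectively to the primes of the artinian ring $S(\fP)\otimes_RT$. Every prime of $S^h$ that contains $\fP$ contains one of them.
\end{Lemma}

\begin{Proof}
The ring $S(\fP)\otimes_RT$ is artinian by (H2). It is the localization of $(S/\fP)^h$ at $R\setminus\fp$, and each of its primes meets the simple ring $S(\fP)$ in zero. This gives the bijection. Some product of its primes is zero, and it contains $(S/\fP)^h$ by flatness. Hence a product of primes lying over $\fP$ is contained in $\fP^h$, which gives the second assertion.
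\end{Proof}

For $H\subseteq\{1,\dots,s\}$ let $e_H\in S^h$ be the projection of $M^h$ onto $\bigoplus_{i\in H}L_i^{n_i}$. Let $\infty_H$ be the vector with entries $\infty$ on $H$ and $0$ elsewhere.

\begin{Th}\label{supports}
For any local ring $R$ and any finitely generated module $M\neq0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\infty_H\in\Dcal(M)$;
\item[(ii)] $S^he_HS^h=I^h$ for an ideal $I$ of $S$;
\item[(iii)] for each prime $\fP$ of $S$, the idempotent $e_H$ belongs to all or to none of the primes lying over $\fP$.
\end{enumerate}
\end{Th}

\begin{Proof}
The equivalence of (i) and (ii) is proved as for the completion in \cite[\S11]{HPW}. If $P$ has dimension vector $\infty_H$, then $P^h\cong(e_HS^h)^{(\omega)}$, and the trace ideal of $P$ satisfies (ii). Conversely, an ideal $I$ as in (ii) is idempotent by faithful flatness. Since $S$ is noetherian, $I$ is the trace of a countably generated projective module $P$ \cite[Corollary~2.7]{Wh}. Then $P^h$ has trace $S^he_HS^h$, so $P^{(\omega)}$ has dimension vector $\infty_H$.

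If (ii) holds, then $e_H\in\fQ$ if and only if $I\subseteq\fQ\cap S$. This gives (iii).

Assume (iii), and put $I'=S^he_HS^h$. We may suppose $I'\neq S^h$. Let $\fP_1,\dots,\fP_r$ be the contractions of the minimal primes of $I'$, and let $\fa=\bigcap\fP_i$. Since $S^h$ is noetherian, $(\fa^h)^c\subseteq I'$ for some $c$. A prime $\fQ\supseteq\fa^h$ contains some $\fP_i$. By Lemma~\ref{over} it contains a prime lying over $\fP_i$, and that prime contains $e_H$ by (iii). Thus $e_H$ is nilpotent modulo $\fa^h$. Being idempotent, it lies in $\fa^h$ and hence in $(\fa^h)^c$. Therefore $I'=(\fa^c)^h$.
\end{Proof}

Over a one-dimensional domain, torsion-free modules are free on the punctured spectrum. So the next statement contains the infinitely generated case of the criterion in \cite[Theorem~11.8]{HPW}.

\begin{Cor}\label{LO}
Let $R$ be a local domain, and let $M$ be torsion-free and locally free on the punctured spectrum. Let $\mx\in(\Ns)^s\setminus\No^s$. Then $\mx\in\Dcal(M)$ if and only if $L^{(\mx)}$ has infinite rank at every minimal prime of $T$.
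\end{Cor}

\begin{Proof}
Let $H=\{i\mid x_i=\infty\}$. The minimal primes of $T$ are the primes over $0$. Each $L_i$ is torsion-free over $R$, so $L^{(\mx)}$ has infinite rank at one of them. If $L^{(\mx)}\cong X^h$, all these ranks equal the rank of $X$.

Conversely, suppose that all the ranks are infinite. For a non-maximal prime $\fq$ of $T$, the element $e_H$ is then a nonzero idempotent of $S^h_\fq$, which is a matrix ring over $T_\fq$. So $S^h/S^he_HS^h$ has finite length. By (H1), $S^he_HS^h=I^h$ for an idempotent ideal $I$ with $S/I$ artinian. Thus $(x_i)_{i\notin H}$ is the dimension vector of a finitely generated projective $S/I$-module. This lifts to a countably generated projective $S$-module \cite[\S2]{HPW}, whose dimension vector agrees with $\mx$ outside $H$. Adding $\infty_H\in\Dcal(M)$ gives $\mx$.
\end{Proof}

Our test monoids are the admissible monoids
\[
\Ccal_r=\{\mx\in(\Ns)^r\mid 2x_i=x_i+x_{i+1}\text{ for }1\le i<r\}.
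\]
Their elements are the vectors $(\infty,\dots,\infty,n,\dots,n)$. Order the idempotents of a monoid by setting $z\le z'$ when $z+z'=z'$. Then the idempotents of $\Ccal_r$ form a chain with $r+1$ elements.

\begin{Lemma}\label{chain}
Let $\mathcal P$ be a set of $c$ primes of $S$. Assume that, for every $H$, condition (iii) of Theorem~\ref{supports} holds as soon as it holds for the primes in $\mathcal P$. If $V^*(M)\cong\Ccal_r$, then $r\le2c+1$.
\end{Lemma}

\begin{Proof}
The sets $H$ with $\infty_H\in\Dcal(M)$ form a chain $H_0\subsetneq\dots\subsetneq H_r$. Let $\tau(H)$ be the set of $\fP\in\mathcal P$ such that no prime over $\fP$ contains $e_H$. It increases with $H$.

Suppose $\tau(H_i)=\tau(H_{i+2})$, and let $H_i\subseteq H\subseteq H_{i+2}$. If $\fP\in\tau(H_i)$, no prime over $\fP$ contains $e_H$. For any other $\fP\in\mathcal P$, all the primes over $\fP$ contain $e_{H_{i+2}}$, and hence $e_H$. So $\infty_H\in\Dcal(M)$. This is impossible, because the sets between $H_i$ and $H_{i+2}$ do not form a chain. Hence $\tau(H_0)\subsetneq\tau(H_2)\subsetneq\cdots$, and $\lfloor r/2\rfloor\le c$.
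\end{Proof}

\begin{Prop}\label{obstruction}
Assume that, for every prime $\fp$ with $R/\fp$ not henselian, $R_\fp$ is a principal ideal ring and either $\fp$ is minimal or $R/\fp$ is unibranch. If $V^*(M)\cong\Ccal_r$, then
\[
r\le1+2\sum_{\fp\text{ minimal}}\len(R_\fp).
\]
In particular, $\Ccal_4$ is not realized over any local domain of dimension at most one.
\end{Prop}

\begin{Proof}
Let $\fP$ be a prime of $S$ contracting to $\fp$. If $R/\fp$ is henselian, only one prime lies over $\fP$, by (H2) and Lemma~\ref{over}. Otherwise $M_\fp$ is a direct sum of cyclic modules. Then $S_\fp/J(S_\fp)$ is a product of matrix rings over $\kappa(\fp)$, one for each isomorphism type of cyclic summand, and $S(\fP)$ is one of the factors. If $\fp$ is not minimal, $\kappa(\fp)\otimes_RT$ is a field, so again only one prime lies over $\fP$. If $\fp$ is minimal, there are at most $\len(R_\fp)$ factors. Apply Lemma~\ref{chain} to the set of those $\fP$ with more than one prime over them.
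\end{Proof}

\begin{Prop}\label{obstructiontf}
Let $R$ be a local domain with finite normalization. Assume that every nonzero prime $\fp$ with $R/\fp$ not henselian has height one, and that $R_\fp$ then has finite Cohen--Macaulay type. Then only finitely many $\Ccal_r$ are isomorphic to $V^*(M)$ with $M$ torsion-free.
\end{Prop}

\begin{Proof}
Suppose $M_\fp$ is free. Then exactly one prime $\fP$ of $S$ contracts to $\fp$, and the primes over $\fP$ correspond to the primes $\fq$ of $T$ over $\fp$. The one corresponding to $\fq$ contains $e_H$ if and only if the free $T_\fq$-module $(e_HM^h)_\fq$ is zero. This can be tested at a minimal prime of $T$ contained in $\fq$. So condition (iii) at $\fP$ follows from condition (iii) at the zero ideal of $S$.

This takes care of all height one primes not containing the conductor of $R$. Primes with $R/\fp$ henselian impose no condition, as before. Apart from $0$, there remain finitely many primes $\fp$, each with $R_\fp$ of dimension one and finite Cohen--Macaulay type. For such $\fp$, let $Z$ be the direct sum of the finitely many indecomposable finitely generated torsion-free $R_\fp$-modules. Then $S_\fp$ is a corner of a matrix ring over the semilocal ring $\End(Z)$, so it has no more maximal ideals than $\End(Z)$. Thus Lemma~\ref{chain} applies with a bound on $c$ independent of $M$.
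\end{Proof}

\section{Interlude: making a module indecomposable at the closed point}\label{s:indec}

In this section $(T,\fn,k)$ is a henselian local ring, and all modules are finitely generated. We write $\beta_0(N)$ and $\beta_1(N)$ for the numbers of generators and relations in a minimal presentation of $N$.

\begin{Lemma}\label{vector}
Let $\Lambda$ be a module-finite $T$-algebra and $Y$ a $\Lambda$-module killed by $\fn^c$. Assume that $\len_T(Ye)>\len_T(\Lambda/\fn^c\Lambda)$ for every nonzero idempotent $e\in\Lambda$. Then there is $v\in Y$ with $ve\ne0$ for every nonzero idempotent $e$. The same holds for left modules.
\end{Lemma}

\begin{Proof}
Choose $v$ with $v\Lambda$ of maximal length, and suppose $ve=0$ for an idempotent $e\neq0$. By hypothesis there is $w\in Ye\setminus v\Lambda$. Since $(v+w)e=w$, the module $(v+w)\Lambda$ contains both $v$ and $w$, a contradiction.
\end{Proof}

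The next proof uses the method of Hassler, Karr, Klingler and Wiegand \cite{HKKW}, see also \cite{CS}. One extends by an indecomposable module of finite length, using a class that no nonzero idempotent annihilates.

\begin{Prop}\label{extension}
Assume that $T$ has embedding dimension at least three, or is regular of dimension two. Let $N$ be a module with $H^0_\fn(N)=0$ and $\beta_1(N')\ge\beta_0(N')$ for every direct summand $N'$. Then there are exact sequences $0\to W\to L\to N\to0$ with $L$ indecomposable and $W$ of arbitrarily large finite length.
\end{Prop}

\begin{Proof}
Let $b$ be the embedding dimension, and take $x,y\in\fn$ linearly independent modulo $\fn^2$. Let $\nu$ be the nilpotent Jordan block of size $d$, and let $W$ be the cokernel of $y-x\nu$ acting on $(T/\fn^2)^d$. Then $\len(W/\fn W)=d$ and $\len(\fn W)=(b-1)d$. An endomorphism of $W$ lifts to a matrix preserving the image of $y-x\nu$. Comparing the coefficients of $x$ and $y$ shows that this matrix commutes with $\nu$ modulo $\fn$. The centralizer $k[\nu]$ of $\nu$ is local, so $W$ is indecomposable by Nakayama's lemma.

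Let $N'\ne0$ be a summand of $N$. Put $\beta_i=\beta_i(N')$, and let $N''\subseteq\fn T^{\beta_0}$ be its first syzygy. Then $\Ext^1_T(N',W)$ is the cokernel of $W^{\beta_0}\to\Hom_T(N'',W)$. This map kills $(\fn W)^{\beta_0}$, so its image has length at most $\beta_0d$. Its target has length at least $2\beta_1d$. Indeed, if $b\ge3$ the target contains $\Hom_T(N'',\fn W)$, of length $(b-1)\beta_1d$. If $T$ is regular of dimension two, then $N''$ is free of rank $\beta_1$, because $N'$ has positive depth, and $\len W=2d$. Hence
\[
\len\Ext^1_T(N',W)\ge(2\beta_1-\beta_0)d\ge d .
\]

Put $\Lambda=\End_T(N)$ and take $d>\len(\Lambda/\fn^2\Lambda)$. Lemma~\ref{vector} gives $\xi\in\Ext^1_T(N,W)$ with $\xi e\ne0$ for every nonzero idempotent $e\in\Lambda$. Let $L$ be its middle term, and suppose $L=L'\oplus L''$. Since $W=H^0_\fn(L)$ is indecomposable, we may assume $W\subseteq L'$. Then $N=(L'/W)\oplus L''$, and the projection $e$ onto $L''$ factors through $L\to N$. So $\xi e=0$, and $L''=0$.
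\end{Proof}

\begin{Prop}\label{submodule}
A nonzero module $N$ of depth at least two has indecomposable submodules $L$ of arbitrarily large finite colength. The colength depends only on the isomorphism class of $L$.
\end{Prop}

\begin{Proof}
Up to isomorphism $N$ has finitely many nonzero summands, and each has dimension at least two. So their Hilbert functions tend to infinity. For large $d$, Lemma~\ref{vector} therefore gives $v\in\fn^dN/\fn^{d+1}N$ that is killed by no nonzero idempotent of $\End_T(N)$. Let $L\subseteq\fn^dN$ be the preimage of $kv$.

Since $\Hom_T(N/L,N)=\Ext^1_T(N/L,N)=0$, an idempotent endomorphism of $L$ extends to an idempotent endomorphism $e$ of $N$. Then $ev\in kv$, so $ev=0$ or $(1-e)v=0$. Hence $e=0$ or $e=1$. Finally, $N/L\cong H^1_\fn(L)$.
\end{Proof}

\section{Imposing a system of linear equations}\label{s:equations}

Again $T$ is the henselization of $R$.

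\begin{notation}\label{setup}
Fix a prime $\fp$ such that $D=R/\fp$ is not henselian. Then $\fp\ne\fm$, and $K=\kappa(\fp)$ is infinite. Let $O$ be the strict henselization of $R_\fp$. It is a henselian noetherian local ring, flat over $R$, with maximal ideal $\fp O$. Its residue field $\Omega$ is a separable closure of $K$.

A local domain is henselian if all domains containing it and finite over it are local \cite[(43.12)]{Nagata}. So some finite extension domain of $D$ has an element $\theta$ lying in one maximal ideal but not in another. Replacing $\theta$ by a power, we may assume $\theta\in\Omega$. Then $D[\theta]$ is not local. If $D$ is not unibranch, we choose $\theta\in K$. Put $F=K(\theta)$.

Let $f\in R[t]$ be any monic polynomial with $f(\theta)=0$, and put $R'=R[t]/(f)$. The ring $R'\otimes_RO$ is a finite product of local rings. Let $O_\theta$ be the factor belonging to the root $\theta$. For an $R'$-module $E$, the module $E_\theta=E\otimes_{R'}O_\theta$ is a direct summand of $E\otimes_RO$.
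\end{notation}

\begin{Lemma}\label{twomaps}
There are an idempotent $\varepsilon\in R'\otimes_RT$ and $R$-algebra maps $\iota_+,\iota_-\colon T\to O$ such that the induced maps $R'\otimes_RT\to O_\theta$ send $\varepsilon$ to $1$ and to $0$, respectively.
\end{Lemma}

\begin{Proof}
The ring $R'\otimes_RT$ is a finite product of local rings and maps onto $D[\theta]^h$, which is not local. So it has an idempotent $\varepsilon$ whose image in $D[\theta]^h\subseteq F\otimes_RT$ is neither $0$ nor $1$. By (H2), $F\otimes_RT$ is a finite product of separable algebraic extensions of $F$. Hence there are $F$-algebra maps $F\otimes_RT\to\Omega$ sending $\varepsilon$ to $1$ and to $0$. Their restrictions to $T$ lift to $O$, because $O$ is henselian and $T$ is a direct limit of \'etale $R$-algebras. An idempotent of $O_\theta$ is determined by its residue in $\Omega$, so the lifts have the required property.
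\end{Proof}

For an $R'$-module $E$ we put $E^+=\varepsilon E^h$ and $E^-=(1-\varepsilon)E^h$.

\begin{Def}
Finitely generated $R'$-modules $E_1,\dots,E_\ell$ are \emph{separated} if, for each $j$, the $O$-module $(E_j)_\theta$ has an indecomposable summand $Z_j$ whose multiplicity in $(E_1\oplus\dots\oplus E_\ell)\otimes_RO$ is one.
\end{Def}

\begin{Prop}\label{machine}
Let $B\subseteq(\Ns)^s$ be defined by the equations $\ma_j\cdot\mx=\mb_j\cdot\mx$ for $1\le j\le\ell$, and let $\mn\in B\cap\N^s$. Let $E_1,\dots,E_\ell$ be separated, and put
\[
N_i=\bigoplus_{j=1}^\ell\bigl((E_j^+)^{a_{ji}}\oplus(E_j^-)^{b_{ji}}\bigr)\qquad(1\le i\le s).
\]
Let $L_1,\dots,L_s$ be pairwise non-isomorphic indecomposable $T$-modules. Assume that there are $T$-modules $W_i$ of finite length and either
\begin{enumerate}
\item[(a)] exact sequences $0\to W_i\to L_i\to N_i\to0$ for all $i$, or
\item[(b)] exact sequences $0\to L_i\to N_i\to W_i\to0$ for all $i$.
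\end{enumerate}
Then $(B,\mn)$ is realized by a finitely generated $R$-module $M$. In case (b), $M$ embeds in a direct sum of copies of the $E_j$.
\end{Prop}

\begin{Proof}
Let $\mx\in B$. Then $\bigoplus_iN_i^{(x_i)}\cong Y^h$, where $Y=\bigoplus_jE_j^{(\ma_j\cdot\mx)}$. The module $W=\bigoplus_iW_i^{(x_i)}$ is killed by a power of $\fm$, so $W^h=W$. In case (a), let $X\subseteq L^{(\mx)}$ be the preimage of $Y\subseteq Y^h$. The five lemma shows that $X^h\to L^{(\mx)}$ is an isomorphism. In case (b), let $X$ be the kernel of $Y\to Y^h\to W$. Then $X^h\cong L^{(\mx)}$ by flatness.

For $\mx=\mn$ we obtain a finitely generated module $M$ with $M^h\cong L^{(\mn)}$. Lemma~\ref{descent} now gives $B\subseteq\Dcal(M)$.

Conversely, let $L^{(\mx)}\cong X^h$. Since $\fp\neq\fm$, base change along either of the maps $\iota_\pm$ kills the $W_i$. Hence, for both choices of sign,
\[
X\otimes_RO\cong\bigoplus_j\Bigl((E_j^+\otimes_{T,\iota_\pm}O)^{(\ma_j\cdot\mx)}\oplus(E_j^-\otimes_{T,\iota_\pm}O)^{(\mb_j\cdot\mx)}\Bigr).
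\]
By Lemma~\ref{twomaps}, $(E_j)_\theta$ is a summand of $E_j^+\otimes_{T,\iota_+}O$ and of $E_j^-\otimes_{T,\iota_-}O$. Since the family is separated, the multiplicity of $Z_j$ in the displayed sum is $\ma_j\cdot\mx$ for $\iota_+$ and $\mb_j\cdot\mx$ for $\iota_-$. These are equal by (H3), so $\mx\in B$.
\end{Proof}

\section{Universal local rings}\label{s:universal}

We keep Notation~\ref{setup}. Separated modules will mostly come from families of submodules of a fixed module.

Let $C$ be a finitely generated $R$-module, and write $C_K$, $C_F$, $C_O$, $C_\Omega$ for its scalar extensions. Fix a $K$-subspace $U$ of $C_K$. For $z\in C_\Omega$, let $I(z)\subseteq C_O$ be the preimage of $\Omega U+\Omega z$. For $z\in C_F$, let $G(z)\subseteq C\otimes_RR'$ be the preimage of $FU+Fz$ under the map induced by $t\mapsto\theta$. It is an $R'$-submodule. The letters $\sigma,\sigma'$ denote $K$-embeddings $F\to\Omega$.

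A property holds for \emph{general} pairs $(z,z')\in C_\Omega^2$ if it holds outside the zero set of a nonzero polynomial over $\Omega$.

\begin{Lemma}\label{family}
\begin{enumerate}
\item[(i)] Let $z\in C_F$. In a suitable $O$-basis of $R'\otimes_RO$, the inclusion $G(z)\otimes_RO\subseteq C_O\otimes_O(R'\otimes_RO)$ is the direct sum of the inclusions $I(\sigma z)\subseteq C_O$, one for each $\sigma$, and of copies of the identity of $C_O$. The term $I(z)\subseteq C_O$ belongs to the factor $O_\theta$.
\item[(ii)] Suppose a property holds for general pairs. For every $\ell\ge2$ there are $z_1,\dots,z_\ell\in C_F$ such that it holds for $(\sigma z_j,\sigma'z_{j'})$ whenever $(\sigma,j)\ne(\sigma',j')$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
(i) We have $F\otimes_RO=F\otimes_K\Omega=\prod_\sigma\Omega$. By flatness, $G(z)\otimes_RO$ is the kernel of the map
\[
C_O\otimes_OO[t]/(f)\longrightarrow\bigoplus_\sigma C_\Omega/(\Omega U+\Omega\,\sigma z)
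\]
given by evaluation at the distinct roots $\sigma\theta$. Evaluation at $\sigma\theta$ is the residue map of the corresponding local factor of $O[t]/(f)$. That factor has an $O$-basis consisting of its identity and elements of its maximal ideal. Take these bases, together with any bases of the remaining factors.

(ii) The map $z\mapsto(\sigma z)_\sigma$ induces an isomorphism $C_F\otimes_K\Omega\cong\prod_\sigma C_\Omega$. As $K$ is infinite, $C_F^\ell$ is Zariski dense in $(\prod_\sigma C_\Omega)^\ell$. So we can avoid finitely many hypersurfaces.
\end{Proof}

We can now answer the first part of Question~\ref{q2}.

\begin{Th}\label{main}
The following statements are equivalent for a local ring $R$:
\begin{enumerate}
\item[(i)] every pair $(B,\mn)$, with $B\subseteq(\Ns)^s$ defined by finitely many equations and $\mn\in B\cap\N^s$, is realized by a finitely generated $R$-module;
\item[(ii)] $R$ is universal;
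\item[(iii)] for infinitely many $r$ there is a finitely generated $R$-module $M$ with $V^*(M)\cong\Ccal_r$;
\item[(iv)] $R$ has a prime $\fp$ such that either
\begin{enumerate}
\item[(a)] $\fp$ is not minimal and $R/\fp$ is not unibranch, or
\item[(b)] $R_\fp$ is not a principal ideal ring and $R/\fp$ is not henselian.
\end{enumerate}
\end{enumerate}
\end{Th}

\begin{Proof}
Remark~\ref{cong} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Proposition~\ref{obstruction} gives (iii)$\Rightarrow$(iv).

Assume (iv), and let $B$ be defined by $\ell\ge2$ equations, repeating one if necessary. A henselian domain is unibranch, so Notation~\ref{setup} applies in both cases. We first construct separated modules $E_1,\dots,E_\ell$ such that each $E_j\otimes_RO$ is a direct sum of cyclic modules that are not free.

In case (a), $\theta\in K$ lifts to some $\tilde\theta\in R_\fp$. Replacing $f$ by $f^\ell$, we may assume $f(\tilde\theta)\in\fp^\ell R_\fp$. Let $E_j$ be the image of the map $R'\to R_\fp/\fp^jR_\fp$ with $t\mapsto\tilde\theta$. Then $E_j\otimes_RO=(E_j)_\theta=O/\fp^jO$. Since $O$ has positive dimension, the ideals $\fp^jO$ are nonzero and distinct, as required.

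In case (b), take $C=\fp$ and $U=0$. Then $C_K=\fp R_\fp/\fp^2R_\fp$ has dimension at least two, so general pairs are linearly independent. Choose $z_1,\dots,z_\ell$ for this property by Lemma~\ref{family}(ii). The ideals $I(\sigma z_j)$ of $O$ are then nonzero, distinct, and different from $\fp O$. Put $E_j=R'/G(z_j)$. By Lemma~\ref{family}(i), $E_j\otimes_RO$ is the direct sum of the modules $O/I(\sigma z_j)$ and of copies of $\Omega$. The family is separated, with $Z_j=O/I(z_j)$.

Replacing $E_j$ by $E_j/H^0_\fm(E_j)$ does not change $E_j\otimes_RO$. So we may assume that the modules $N_i$ of Proposition~\ref{machine} have no nonzero submodule of finite length. Let $N'$ be a summand of $N_i$, and put $Z=N'\otimes_{T,\iota_+}O$. By (H3), $Z$ is a direct sum of non-free cyclic modules, so $\beta_1(Z)\ge\beta_0(Z)$. A presentation of $Z$ with $a$ generators needs at least $\beta_1(Z)+a-\beta_0(Z)$ relations. Hence $\beta_1(N')\ge\beta_0(N')$.

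Suppose $R$ has embedding dimension at most two. Then $\widehat R$ is a quotient of a regular local ring of dimension two, so $\widehat R_\fq$ is a principal ideal ring for a prime $\fq$ over $\fp$. By faithful flatness $\fp R_\fp$ is principal, which excludes (b). In case (a) we have $\dim R\ge2$, so $R$ is regular of dimension two.

Thus Proposition~\ref{extension} applies to each $N_i$. Choose the sequences $0\to W_i\to L_i\to N_i\to0$ so that the modules $W_i=H^0_\fm(L_i)$ have distinct lengths. Then the $L_i$ are pairwise non-isomorphic, and Proposition~\ref{machine} gives (i).
\end{Proof}

\begin{Ex}
For a prime number $p$, the one-dimensional ring $\mathbb Z_{(p)}[x,y]/(x,y)^2$ is universal, by (b). The ring $\mathbb C[x,y]_{(x,y)}$ is universal, by (a) applied to $\fp=(y^2-x^2-x^3)$.

The regular ring $R=\mathbb C[x]_{(x)}[[y]]$ has the same completion as $\mathbb C[x,y]_{(x,y)}$, but it is not universal. Indeed, its non-maximal localizations are principal ideal rings, $R/(y)$ is a discrete valuation ring, and $R/\fp$ is complete for every other nonzero prime $\fp$.
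\end{Ex}

\section{Torsion-free modules. Local rings of varieties}\label{s:tf}

Let $R$ be a universally catenary local domain with finite normalization $\overline R$. By the dimension formula, a prime of $\overline R$ has the same height as its contraction. So $\overline R_\fq$ has depth at least two over $R_\fq$ whenever $\fq$ has height at least two.

In height one, the next lemma uses the classical families of ideals that go back to Drozd and Roiter; see \cite[Chapters~3 and~4]{LW}.

\begin{Lemma}\label{ideals}
In Notation~\ref{setup}, assume that $\fp$ has height at least two, or that $\fp$ has height one and $R_\fp$ has infinite Cohen--Macaulay type. Then there are a nonzero submodule $C\subseteq\overline R$ and a subspace $U\subseteq C_K$ such that, for general $(z,z')$, the $O$-module $I(z)$ is indecomposable and not isomorphic to $I(z')$.
\end{Lemma}

\begin{Proof}
Let $Q$ be the fraction field of $R$. The ring $\overline O=\overline R\otimes_RO\subseteq Q\otimes_RO$ has finitely many idempotents. For any nonzero $C\subseteq\overline R$, all the modules $I(z)$ span $Q\otimes_RO$ over $Q$. So every homomorphism between two of them is multiplication by an element $g\in Q\otimes_RO$. Write $v=\dim_KC_K$.

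\smallskip
\noindent\textbf{Case 1.} \emph{The height of $\fp$ is at least two.} Put $\Gamma=\overline O/\fp\overline O$. Take $U=0$ and $C=\fp^n\overline R$, with $n$ so large that $v>\dim_\Omega\Gamma$. Each $I(z)$ has finite colength in $\overline O$, which has depth at least two. Hence all the multipliers $g$ lie in $\overline O$.

If $I(z)\cong I(z')$, then $z'\in\Gamma z$. Such pairs depend polynomially on $v+\dim\Gamma<2v$ parameters, so they lie in a hypersurface. If $I(z)$ decomposes, there is an idempotent $g\ne0,1$ of $\overline O$ with $gz\in\Omega z$, so $g$ or $1-g$ kills $z$. By Nakayama's lemma, no nonzero idempotent kills $C_\Omega$. Thus $z$ lies in one of finitely many proper subspaces.

\smallskip
\noindent\textbf{Case 2.} \emph{The height of $\fp$ is one.} A one-dimensional reduced local ring $(A,\fn)$ has finite Cohen--Macaulay type if $\overline A$ is generated by three elements and $(\fn\overline A+A)/A$ is cyclic \cite[Theorem~4.10]{LW}. So one of these conditions fails for $A=R_\fp$.

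If the first fails, take $C=\overline R$; then $v\ge4$. If only the second fails, take $C=R+\fp\overline R$. Then $v\ge3$, and the algebra $C_\Omega$ is the sum of $\Omega$ and an ideal of square zero, because $(\fp\overline R)^2\subseteq\fp C$. In both situations $C$ is a ring, and we take $U=K\cdot1$. Since $1\in I(z)$, all the multipliers $g$ lie in $C_O$.

An isomorphism $I(z')\to I(z)$ gives a unit $\bar g$ of $C_\Omega$ with $\bar g,\bar gz'\in\Omega+\Omega z$. So
\[
z'=(a+bz)^{-1}(c+dz)\qquad\text{for some }(a:b:c:d)\in\mathbb P^3(\Omega).
\]
In the first situation these pairs depend rationally on $v+3<2v$ parameters. In the second, $\Omega+\Omega z$ is a subalgebra and so contains $z'$, which leaves $v+2<2v$ parameters. Either way they lie in a hypersurface.

Finally, if $I(z)$ decomposes, it contains an idempotent $g\ne0,1$ of $C_O$. The image $\bar g$ is not a scalar, so $z\in\Omega+\Omega\bar g$. This confines $z$ to finitely many planes.
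\end{Proof}

\begin{Th}\label{maintf}
Let $R$ be a universally catenary local domain with finite normalization. The following statements are equivalent:
\begin{enumerate}
\item[(i)] every pair $(B,\mn)$, with $B\subseteq(\Ns)^s$ defined by finitely many equations and $\mn\in B\cap\N^s$, is realized by a finitely generated torsion-free $R$-module;
\item[(ii)] every admissible monoid is isomorphic to $V^*(M)$ for a finitely generated torsion-free $R$-module $M$;
\item[(iii)] infinitely many of the monoids $\Ccal_r$ are of this form;
\item[(iv)] $R$ has a prime $\fp$ such that $R/\fp$ is not henselian and either $\fp$ has height at least two, or $\fp$ has height one and $R_\fp$ has infinite Cohen--Macaulay type.
\end{enumerate}
\end{Th}

\begin{Proof}
By Remark~\ref{cong} and Proposition~\ref{obstructiontf}, only (iv)$\Rightarrow$(i) needs proof. Add the trivial equation $\sum x_i=\sum x_i$ to the system defining $B$, and let $\ell$ be the resulting number of equations.

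Take $C$ and $U$ from Lemma~\ref{ideals}. By Lemma~\ref{family}(ii) there are arbitrarily long lists $z_1,z_2,\dots$ in $C_F$ for which the modules $I(\sigma z_j)$ are indecomposable and pairwise non-isomorphic. The module $C_O$ has only finitely many summands up to isomorphism. So we can retain $z_1,\dots,z_\ell$ such that no $I(z_j)$ is among them. By Lemma~\ref{family}(i), the modules $G(z_1),\dots,G(z_\ell)$ are separated, with $Z_j=I(z_j)$.

Since $0\ne\fp\ne\fm$, we have $\dim R\ge2$. So the torsion-free $R$-module $Y=\overline R\otimes_RR'$ has depth at least two. Define $R'$-submodules $E_j\subseteq Y$ by $E_j/G(z_j)=H^0_\fm(Y/G(z_j))$. Then $H^0_\fm(Y/E_j)=0$, so $E_j$ has depth at least two. Also $E_j\otimes_RO=G(z_j)\otimes_RO$, so the $E_j$ are separated.

The modules $N_i$ of Proposition~\ref{machine} are nonzero, because of the added equation, and have depth at least two. By Proposition~\ref{submodule} they have indecomposable submodules $L_i$ of distinct finite colengths, and these are pairwise non-isomorphic. Now apply Proposition~\ref{machine}(b).
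\end{Proof}

\begin{Cor}\label{geometric}
Let $R$ be a local ring essentially of finite type over a field.
\begin{enumerate}
\item[(i)] $R$ is universal if and only if $\dim R\ge2$, or $\dim R=1$ and $R_\fp$ is not a principal ideal ring for some minimal prime $\fp$.
\item[(ii)] If $R$ is a domain, it satisfies the conditions of Theorem~\ref{maintf} if and only if $\dim R\ge3$, or $\dim R=2$ and $R_\fp$ has infinite Cohen--Macaulay type for some prime $\fp$ of height one.
\end{enumerate}
\end{Cor}

\begin{Proof}
We recall why $R/\fp$ is never henselian for $\fp\ne\fm$. Quotients of henselian rings are henselian, so we may assume $\dim R/\fp=1$. If $R/\fp$ were henselian, its normalization would be a henselian discrete valuation ring, with valuation $v$ say. The function field $\kappa(\fp)$ has another discrete valuation $w$. Choose $a$ with $v(a)>0$ and $w(a)=-1$. Hensel's lemma gives $b$ with $b^2-b=a$. But $w(b^2-b)$ is either nonnegative or even, a contradiction.

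Everything now follows from Theorems~\ref{main} and~\ref{maintf}, except the case $\dim R=2$ of (i). For this we may pass to a quotient and assume that $R$ is a domain, and we must find a prime $\fp\neq0$ with $R/\fp$ not unibranch. After enlarging the ground field inside $R$, we may regard $R$ as the local ring of an integral surface at a closed point $y$. Blow up $y$, and choose two closed points on the exceptional fiber and one outside it.

On a geometrically irreducible surface, any finite set of closed points lies on an irreducible curve \cite[Theorem~1.8]{CP}. Apply this to a component of the blow-up over the algebraic closure, and take the closure of the image. We obtain an integral curve through our three points. It is finite and birational over its image in the original surface, and has two points over $y$. So the local ring $R/\fp$ of that image at $y$ is not unibranch.
\end{Proof}

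\section{A particular surface: congruences and Cohen--Macaulay modules}\label{s:surface}

In this section $k$ is a field that has a cyclic Galois extension of every degree, for instance $\mathbb Q$ or a finite field. Put $A=k[t]_{(t)}$. An \emph{order} is an $A$-algebra that is free of finite rank over $A$. The first lemma is the pullback construction of \cite{HP}, arranged so that all the pieces are orders over the same ring.

\begin{Lemma}\label{order}
Let $B\subseteq(\Ns)^s$ be admissible and let $\mn\in B\cap\N^s$. There is an order $\Lambda$ with $\Lambda/J(\Lambda)\cong\prod_iM_{n_i}(k)$ such that $B$ is the set of dimension vectors of countably generated projective $\Lambda$-modules.
\end{Lemma}

\begin{Proof}
Put $\Sigma=\prod_iM_{n_i}(k)$, and let $P_\mx$ be the $\Sigma$-module with dimension vector $\mx$. For $0\ne\ma\in\No^s$, let $\rho_\ma\colon\Sigma\to M_{\ma\cdot\mn}(k)$ be the block diagonal map that repeats the $i$-th factor $a_i$ times. The module induced from $P_\mx$ along $\rho_\ma$ has length $\ma\cdot\mx$.

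Discard the conditions defining $B$ in which all coefficients vanish. To each remaining condition we attach an order $\Gamma_j=M_r(\Delta)$ and a map $\rho_j\colon\Sigma\to\Gamma_j/t\Gamma_j$.

For an equation $\ma\cdot\mx=\mb\cdot\mx$, let $r=\ma\cdot\mn=\mb\cdot\mn$ and $\Delta=A[w]/(w^2-w-t)$. This is a localization of $k[w]$, and $\Delta/t\Delta\cong k\times k$. Take $\rho_j=(\rho_\ma,\rho_\mb)$.

For a congruence $\md\cdot\mx\in m\Ns$, write $\md\cdot\mn=mr$. Let $k'/k$ be cyclic of degree $m$, with Galois group generated by $\gamma$. Let $\Delta=k'[w;\gamma]\otimes_{k[t]}A$, where $t$ acts as the central element $w^m-1$ of the skew polynomial ring. Then $\Delta/t\Delta\cong\End_k(k')\cong M_m(k)$. Take $\rho_j=\rho_\md$.

In both cases $\Delta$ is a principal right ideal domain, so its projective modules are free. The reductions modulo $t$ of the countably generated projective $\Gamma_j$-modules therefore have exactly the dimension vectors $(c,c)$, respectively the lengths $mc$, with $c\in\Ns$. So the module induced from $P_\mx$ along $\rho_j$ is such a reduction if and only if $\mx$ satisfies the $j$-th condition.

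Add $\Gamma_0=\prod_iM_{n_i}(A)$, with $\rho_0$ the identity, which imposes no condition. Let $\Gamma=\prod_j\Gamma_j$. The $\rho_j$ embed $\Sigma$ in $\Gamma/t\Gamma$. Let $\Lambda\subseteq\Gamma$ be the preimage of $\Sigma$. It is an order, and $J(\Lambda)=t\Gamma$ because $(t\Gamma)^2\subseteq t\Lambda$. By Milnor's patching theorem \cite[\S2]{Milnor}, $P_\mx$ is induced from a projective $\Lambda$-module if and only if $P_\mx\otimes_\Sigma\Gamma/t\Gamma\cong P'/tP'$ for a projective $\Gamma$-module $P'$. This happens exactly when $\mx\in B$. Then $P'$ is countably generated, and so is the patched module, which is an $A$-submodule of $P_\mx\oplus P'$.
\end{Proof}

We also need a standard device from the theory of wild classification problems; compare \cite{Brenner}.

\begin{Lemma}\label{centralizer}
Every order $\Lambda$ is the centralizer in $\End_A(G)$ of two endomorphisms $\alpha,\beta$ of a finitely generated free $A$-module $G$.
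\end{Lemma}

\begin{Proof}
Let $1=\lambda_0,\lambda_1,\dots,\lambda_q$ be an $A$-basis of $\Lambda$. On $G=\Lambda^{q+1}$ define
\[
\alpha(v_0,\dots,v_q)=(0,v_0,\dots,v_{q-1}),\qquad\beta(v_0,\dots,v_q)=(v_q\lambda_0,\dots,v_q\lambda_q).
\]
An endomorphism commuting with $\alpha$ has the form $\sum_{j=0}^qg_j\alpha^j$, with $g_j\in\End_A(\Lambda)$ acting diagonally. If it also commutes with $\beta$, it preserves $\ker\beta=\{v_q=0\}$, so $g_j=0$ for $j\ge1$. Finally, $g_0$ commutes with $\beta$ if and only if it is left multiplication by an element of $\Lambda$.
\end{Proof}

We can now answer Question~\ref{q1} in its strict form. By Proposition~\ref{obstruction}, the dimension cannot be lowered for domains, even if the domain may depend on $B$ and the module may have torsion.

\begin{Th}\label{mcm}
Let $k$ be a field with a cyclic Galois extension of every degree, and let $R$ be the two-dimensional local domain
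\[
R=k[t,y,z]_{(t,y,z)}/(y^6-z^5).
\]
For every admissible $B\subseteq(\Ns)^s$ and every $\mn\in B\cap\N^s$, there is a finitely generated maximal Cohen--Macaulay $R$-module $M$ with $\mathbf D_M(V^*(M))=B$ and $\mathbf D_M([M])=\mn$.
\end{Th}

\begin{Proof}
Setting $y=u^5$ and $z=u^6$ identifies the normalization of $R$ with $\overline R=k[t,u]_{(t,u)}$, and $A\subseteq R\subseteq A+u^5\overline R$. Take $\Lambda$ from Lemma~\ref{order}, and $G,\alpha,\beta$ from Lemma~\ref{centralizer}. Put
\[
\overline G=G\otimes_A\overline R,\qquad\phi=u+u^3\alpha+u^4\beta,\qquad M=G+\phi G+u^5\overline G.
\]
Then $M$ is a finitely generated $R$-submodule of $\overline G$. As an $A$-module, $\overline G=M\oplus u^2G\oplus u^3G\oplus u^4G$. So $t$ is regular on $\overline G/M$, and $M$ has depth two.

Since $\overline RM=\overline G$, an endomorphism $g$ of $M$ extends uniquely to an $\overline R$-endomorphism of $\overline G$. We compute modulo $u^5$, in the ring $\End_A(G)[u]/(u^5)$. The condition $gG\subseteq M$ gives $g\equiv g_0+\phi g_1$ with $g_0,g_1\in\End_A(G)$. As $g\phi$ has no constant term, the condition $g\phi G\subseteq M$ gives
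\[
g_0\phi+\phi g_1\phi\equiv\phi h\qquad\text{for some }h\in\End_A(G).
\]
The coefficients of $u$ and $u^2$ show that $h=g_0$ and $g_1=0$. Those of $u^3$ and $u^4$ then show that $g_0$ commutes with $\alpha$ and $\beta$, that is, $g_0\in\Lambda$. Conversely, $\Lambda$ and $\fa=u^5\End_{\overline R}(\overline G)$ both preserve $M$. Hence
\[
S=\End_R(M)=\Lambda\oplus\fa.
\]

The set $1+\fa$ is a group, so the ideal $\fa$ lies in $J(S)$. The inclusion $\Lambda\to S$ and the projection $S\to\Lambda$ therefore induce mutually inverse isomorphisms modulo the radicals. Extension of scalars along either map takes countably generated projective modules to countably generated projective modules with the same dimension vector. By Lemma~\ref{order}, $M$ realizes $(B,\mn)$.
\end{Proof}

\end{document}
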